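\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{teo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\mea}{\mathrm{m}}
\newcommand{\mh}{\mathrm{mh}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\app}{app}
\DeclareMathOperator{\carr}{carr}

\title[Measure homology and simplicial approximation]{Relative measure homology\\ and simplicial approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Thurston's measure homology is obtained from real singular homology by admitting, as chains, signed measures on the space of singular simplices. The two theories agree on CW-pairs by results of Zastrow and Hansen. That they also carry the same seminorm was shown by L\"oh in the absolute case, and by Frigerio and Pagliantini for the pairs that they call good. Both proofs go through bounded cohomology.

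We give a short direct proof of the isometry. It applies to every CW-pair, and so confirms a conjecture of Frigerio and Pagliantini.

The main tool is simplicial approximation, performed at once on all the singular simplices that make up a measure chain.
\end{abstract}

\maketitle

\section{Introduction}

In~\cite{Thurston}, Thurston enlarged the singular chain complex to a complex of measures, so as to average simplices over the isometry group of hyperbolic space. To read off the simplicial volume from such chains, one needs the larger complex to have the same homology as the singular one, with the same seminorm. For CW-pairs, the first point was settled by Hansen~\cite{Hansen} and Zastrow~\cite{Zastrow}. The second was settled by L\"oh~\cite{Loh} for connected CW-complexes, and by Frigerio and Pagliantini~\cite{FP} for a class of CW-pairs. Here we give an elementary proof for all CW-pairs.

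The idea is the following. A measure chain lives on a compact family of singular simplices. If the target is a finite simplicial complex, then one subdivision of the standard simplex is fine enough to approximate simplicially every member of the family. When the approximations are chosen by a fixed rule, they respect faces and subcomplexes, and they are finite in number. We regard each of them as a \emph{single} singular simplex. Pushing the measure forward then produces a finite chain, and does not increase the norm.

\subsection{Singular homology of pairs}
All coefficients are real. We write $\Delta_n$ for the standard simplex, $e_0,\ldots,e_n$ for its vertices, and $\eps_j\colon\Delta_{n-1}\to\Delta_n$ for the inclusion of its $j$-th face. For a space $X$, let $S_n(X)$ be the set of singular $n$-simplices with the compact-open topology, and let $(C_*(X),d)$ be the singular chain complex, normed by $\|\sum a_\sigma\sigma\|_1=\sum|a_\sigma|$.

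Let $W\subseteq X$ be a closed subspace, possibly empty. A \emph{relative cycle} is a chain $z\in C_n(X)$ with $dz\in C_{n-1}(W)$. Two relative cycles are \emph{homologous} if their difference lies in $dC_{n+1}(X)+C_n(W)$. The classes form $H_n(X,W)$, and the seminorm $\|\alpha\|_1$ of a class $\alpha$ is the infimum of the norms of its representatives.

\subsection{Measure homology of pairs}
A set $D\subseteq S_n(X)$ is a \emph{determination set} for a signed Borel measure $\mu$ on $S_n(X)$ if $\mu$ vanishes on every Borel set disjoint from $D$. A \emph{measure chain} is a signed Borel measure that has a compact determination set and finite total variation
$$
\|\mu\|_\mea=\sup_A\mu(A)-\inf_B\mu(B),
$$
where $A$ and $B$ range over the Borel sets. Measure chains form a complex $\calC_*(X)$ with differential $\partial\mu=\sum_j(-1)^j\mu^j$, where $\mu^j$ is the push-forward of $\mu$ under $\sigma\mapsto\sigma\circ\eps_j$. A continuous map $f$ induces, via $\sigma\mapsto f\circ\sigma$, norm non-increasing chain maps $f_*$ on singular chains and on measure chains.

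Since $W$ is closed in $X$, the subspace $S_n(W)$ is closed in $S_n(X)$. Extension by zero identifies $\calC_n(W)$, isometrically, with the space of those $\mu\in\calC_n(X)$ for which $S_n(W)$ is a determination set. A \emph{relative measure cycle} is a chain $\mu\in\calC_n(X)$ with $\partial\mu\in\calC_{n-1}(W)$, and two of them are \emph{homologous} if their difference lies in $\partial\calC_{n+1}(X)+\calC_n(W)$. The classes form the \emph{measure homology} $\calH_n(X,W)$. The seminorm $\|\cdot\|_\mh$ of a class is the infimum of the total variations of its representatives.

\subsection{Comparing the two theories}
Sending each simplex to its Dirac measure defines a norm preserving chain map $\iota\colon C_*(X)\to\calC_*(X)$, which commutes with the maps $f_*$. It induces norm non-increasing maps
$$
H_n(\iota)\colon H_n(X,W)\longrightarrow\calH_n(X,W).
$$

\begin{teo}[\cite{Hansen,Zastrow}]\label{ZH:teo}
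For every CW-pair $(X,W)$ and every $n\in\N$, the map $H_n(\iota)$ is bijective.
\end{teo}

A CW-pair $(X,W)$ is called \emph{good} in~\cite{FP} if $X$ is countable, $X$ and $W$ are connected, and $\pi_j(W)\to\pi_j(X)$ is injective for $j=1$ and bijective for $j\geq2$.

\begin{teo}[{\cite[Theorem 1.3]{FP}}]\label{FP:teo}
For every good CW-pair $(X,W)$ and every $n\in\N$, the isomorphism $H_n(\iota)$ is isometric.
\end{teo}

The proof in~\cite{FP} follows L\"oh's strategy and passes to the dual side. It compares several relatively injective resolutions, builds a relative version of Ivanov's contracting homotopy on a Postnikov tower, and returns to homology through the Hahn--Banach Theorem. Goodness serves to run these constructions compatibly on $X$ and $W$, and Frigerio and Pagliantini conjecture that the theorem holds without it. In Sections~\ref{finite:sec} and~\ref{general:sec} we prove this:

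\begin{teo}\label{main:teo}
Let $(X,W)$ be any CW-pair. Then
$$
H_n(\iota)\colon H_n(X,W)\longrightarrow\calH_n(X,W)
$$
is an isometric isomorphism for every $n\in\N$.
\end{teo}

Theorem~\ref{main:teo} contains both Theorem~\ref{FP:teo} and L\"oh's theorem. It applies, for example, to every compact smooth manifold relative to its boundary, whether or not the boundary is connected or $\pi_1$-injective.

The proof uses no cohomology and no covering spaces. Apart from textbook facts, it needs only that a CW-pair has the homotopy type of a simplicial pair. Theorem~\ref{ZH:teo} is quoted just for the surjectivity of $H_n(\iota)$. Section~\ref{surj:sec}, which the reader may skip, shows that our construction yields surjectivity as well. The separate results of~\cite{FP} on continuous bounded cohomology and on locally convex metric pairs are not discussed here.

\subsection{Earlier direct constructions}
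Turning a measure into a singular chain by weighing the fibres of a straightening map is a known device. It was used in non-positive curvature by L\"oh and Sauer~\cite{LS}, and for locally convex pairs in~\cite[Section 2]{FP}. Our Lemma~\ref{theta:lemma} follows this pattern.

The closest precedent is Strza{\l}kowski's \emph{piecewise straightening}~\cite{Strz}, defined on complete Riemannian manifolds with curvature bounded from above (see~\cite{Franceschini} for a related construction without curvature bounds). He subdivides a Lipschitz simplex, replaces the pieces by geodesic simplices with vertices in a net, and reassembles them into one simplex. From this he deduces, without bounded cohomology, an isometry theorem for a Lipschitz, piecewise $C^1$ version of absolute measure homology. The scheme of subdividing, rounding and reassembling should therefore be credited to him. What we add is that, in a simplicial complex, classical simplicial approximation can carry it out. Geodesics, local lifts and Lipschitz estimates then disappear, all continuous simplices are allowed, and every subcomplex is preserved. The last property gives the relative case.

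\begin{rem}
A short direct argument for differentiable manifolds was proposed by Bowen~\cite{Bowen}, who also remarks, without details, that it extends to relative homology. It moves all vertices to a basepoint, and then concentrates the mass of each homotopy class of simplices (relative to the vertices) on one representative. As written, this step need not preserve homology classes. On $S^2$ there is only one such class of $2$-simplices. Moreover, every measure $2$-cycle $\mu$ has total mass zero, because $\mu$ and $\partial\mu$ have the same total mass. So the resulting chain is zero, even if $\mu$ represents the fundamental class.
\end{rem}

\section{The case of finite simplicial pairs}\label{finite:sec}

In this section $K$ is a finite simplicial complex with $m\geq1$ vertices, and $L$ is a subcomplex. We identify the vertices of $K$ with the standard basis $u_1,\ldots,u_m$ of $\R^m$, so that the coordinates of a point of $K$ are its barycentric coordinates. We give $\R^m$ the maximum norm $|\cdot|$. The topology of $S_n(K)$ is then induced by the uniform distance.

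The \emph{carrier} $\carr(y)$ of a point $y\in K$ is the convex hull of $\{u_i\mid y_i>0\}$. It is the smallest closed simplex of $K$ containing $y$, so it lies in $L$ whenever $y$ does.

For $x\in K$ we set $v(x)=u_i$, where $i$ is the least index at which $x_i$ is maximal. Each fibre of $v$ is cut out of $K$ by finitely many linear inequalities, so it is a Borel set. The largest coordinate of $x$ is at least $1/m$, whence
\begin{equation}\label{carrier:eq}
x,y\in K,\quad |x-y|<1/m\qquad\Longrightarrow\qquad v(x)\in\carr(y).
\end{equation}

\subsection{Fine simplices}
Let $T^k_n$ be the $k$-th barycentric subdivision of $\Delta_n$. The affine map $\eps_j$ identifies $T^k_{n-1}$ with the restriction of $T^k_n$ to the $j$-th face.

\begin{defn}
A simplex $\sigma\in S_n(K)$ is \emph{$k$-fine} if $\sigma(\tau)$ has diameter less than $1/m$ for every closed simplex $\tau$ of $T^k_n$. We write $F^k_n$ for the set of $k$-fine $n$-simplices. A singular chain is $k$-fine if all its simplices are. A measure chain is $k$-fine if it has a compact determination set contained in $F^k_n$.
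\end{defn}

Faces of $k$-fine simplices are $k$-fine, and the face maps are continuous. Hence the $k$-fine chains form subcomplexes of $C_*(K)$ and of $\calC_*(K)$.

\begin{lemma}\label{fine:lemma}
The sets $F^k_n$ are open. Every singular chain and every measure chain on $K$ is $k$-fine for all sufficiently large $k$.
\end{lemma}

\begin{proof}
The diameter of $\sigma(\tau)$ depends continuously on $\sigma$, so $F^k_n$ is open. These sets increase with $k$. They cover $S_n(K)$, because each $\sigma$ is uniformly continuous and the mesh of $T^k_n$ tends to zero. Therefore any compact subset of $S_n(K)$ lies in $F^k_n$ for all large $k$.
\end{proof}

\subsection{Approximating simplices}\label{app:sub}
In this subsection and the next we fix $k$, and write ``fine'' for ``$k$-fine''. For $\sigma\in F^k_n$, let $\app(\sigma)\colon\Delta_n\to\R^m$ be the map that is affine on each simplex of $T^k_n$ and satisfies
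$$
\app(\sigma)(w)=v(\sigma(w))\qquad\text{for every vertex $w$ of $T^k_n$}.
$$
We extend $\app$ linearly to fine singular chains.

\begin{lemma}\label{app:lemma}
The following hold.
\begin{enumerate}
\item For $\sigma\in F^k_n$ and $t\in\Delta_n$ we have $\app(\sigma)(t)\in\carr(\sigma(t))$. In particular $\app(\sigma)\in S_n(K)$, and $\app(\sigma)\in S_n(L)$ if $\sigma\in S_n(L)$.
\item $\app(\sigma\circ\eps_j)=\app(\sigma)\circ\eps_j$ for all $\sigma\in F^k_n$ and all $j$.
\item The map $\app\colon F^k_n\to S_n(K)$ has finite image and Borel fibres.
\item If $z$ is a fine relative cycle of $(K,L)$, then $\app(z)$ is a relative cycle homologous to $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\tau$ be a simplex of $T^k_n$ containing $t$. For each vertex $w$ of $\tau$ we have $|\sigma(w)-\sigma(t)|<1/m$, so $v(\sigma(w))\in\carr(\sigma(t))$ by~\eqref{carrier:eq}. The point $\app(\sigma)(t)$ is a convex combination of these points.

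(2) Both sides are affine on the simplices of $T^k_{n-1}$, and they agree on its vertices.

(3) The simplex $\app(\sigma)$ determines, and is determined by, the list of the vertices $v(\sigma(w))$, where $w$ runs over the vertices of $T^k_n$. There are finitely many such lists. Prescribing one of them is a Borel condition on $\sigma$, since the maps $\sigma\mapsto\sigma(w)$ are continuous and the fibres of $v$ are Borel.

(4) Carriers are convex, so by~(1) the homotopy
\begin{equation}\label{h:eq}
h_\sigma\colon\Delta_n\times[0,1]\to\R^m,\qquad h_\sigma(t,s)=(1-s)\,\sigma(t)+s\,\app(\sigma)(t)
\end{equation}
takes values in $K$, and in $L$ if $\sigma\in S_n(L)$. By~(2) we have $h_{\sigma\circ\eps_j}=h_\sigma\circ(\eps_j\times\mathrm{id})$. For $0\leq i\leq n$, let $p_i\colon\Delta_{n+1}\to\Delta_n\times[0,1]$ be the affine simplex with vertices $(e_0,0),\ldots,(e_i,0),(e_i,1),\ldots,(e_n,1)$, and set $P(\sigma)=\sum_i(-1)^i\,h_\sigma\circ p_i$. The usual prism computation \cite[proof of Theorem 2.10]{Hatcher} uses only the compatibility with faces just noted, and gives
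\begin{equation}\label{prism:eq}
dP(\sigma)+P(d\sigma)=h_\sigma(\cdot,1)-\sigma .
\end{equation}
Hence $\app(z)-z=dP(z)+P(dz)$. Finally $P(dz)\in C_n(L)$, because $dz\in C_{n-1}(L)$.
\end{proof}

\subsection{Approximating measures}
By Lemma~\ref{app:lemma}-(3), each fine measure chain $\mu\in\calC_n(K)$ defines a finite singular chain
$$
\theta(\mu)=\sum_{\rho\in\app(F^k_n)}\mu\bigl(\app^{-1}(\rho)\bigr)\,\rho\ \in C_n(K).
$$
The map $\theta$ is linear, and $\theta(\iota(z))=\app(z)$ for every fine singular chain $z$.

\begin{lemma}\label{theta:lemma}
Let $\mu\in\calC_n(K)$ be fine. Then:
\begin{enumerate}
\item $\theta(\partial\mu)=d\theta(\mu)$;
\item $\theta(\mu)\in C_n(L)$ if $\mu\in\calC_n(L)$;
\item $\|\theta(\mu)\|_1\leq\|\mu\|_\mea$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Recall that $\mu$ vanishes outside $F^k_n$. By Lemma~\ref{app:lemma}-(2), the coefficient of an $(n-1)$-simplex $\rho'$ in $\theta(\mu^j)$ is
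$$
\mu\bigl(\{\sigma\in F^k_n\mid\app(\sigma)\circ\eps_j=\rho'\}\bigr)=\sum_{\rho\,:\ \rho\circ\eps_j=\rho'}\mu\bigl(\app^{-1}(\rho)\bigr).
$$
So $\theta(\mu^j)$ is the $j$-th face of $\theta(\mu)$. Now take the alternating sum over $j$.

(2) If $\rho\notin S_n(L)$, then $\app^{-1}(\rho)$ is disjoint from $S_n(L)$ by Lemma~\ref{app:lemma}-(1), so it has measure zero.

(3) Let $A$ be the union of the fibres of $\app$ of positive measure, and $B$ the union of those of negative measure. Then $\|\theta(\mu)\|_1=\mu(A)-\mu(B)\leq\|\mu\|_\mea$.
\end{proof}

\begin{prop}\label{finite:prop}
Let $z\in C_n(K)$ be a relative cycle of $(K,L)$, and let $\mu$ be a relative measure cycle homologous to $\iota(z)$. Then $z$ is homologous to a relative cycle $z'$ with $\|z'\|_1\leq\|\mu\|_\mea$.
\end{prop}

\begin{proof}
Write $\mu=\iota(z)+\partial\nu+\omega$, with $\nu\in\calC_{n+1}(K)$ and $\omega\in\calC_n(L)$. By Lemma~\ref{fine:lemma} we may choose $k$ so that $z$, $\nu$ and $\omega$ are $k$-fine. Then so is $\mu$, and we set $z'=\theta(\mu)$. Lemma~\ref{theta:lemma} gives $\|z'\|_1\leq\|\mu\|_\mea$ and
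$$
z'=\app(z)+d\theta(\nu)+\theta(\omega),\qquad\theta(\omega)\in C_n(L).
$$
By Lemma~\ref{app:lemma}-(4), the chain $z'$ is a relative cycle homologous to $z$.
\end{proof}

\section{The case of arbitrary CW-pairs}\label{general:sec}

\subsection{Reduction to finite complexes}
By a \emph{simplicial pair} we mean a simplicial complex, possibly infinite and with the weak topology, together with a subcomplex. We use the following classical fact.

\begin{teo}[{\cite[Theorem 2]{Milnor}}]\label{milnor:teo}
For every CW-pair $(X,W)$ there are a simplicial pair $(K,L)$ and maps $f\colon(X,W)\to(K,L)$ and $g\colon(K,L)\to(X,W)$ such that $g\circ f$ is homotopic to the identity through maps of pairs.
\end{teo}

\begin{lemma}\label{compact:lemma}
Let $(K,L)$ be a simplicial pair. Any finite set of measure chains on $K$ is contained in $\calC_*(K')$ for some finite subcomplex $K'$. Moreover, $\calC_*(K')\cap\calC_*(L)=\calC_*(K'\cap L)$.
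\end{lemma}

\begin{proof}
Let $D\subseteq S_n(K)$ be a compact determination set. The evaluation $D\times\Delta_n\to K$ is continuous, so its image is compact, and hence lies in a finite subcomplex \cite[Propositions A.14 and A.1]{Hatcher}. Let $K'$ be the union of the subcomplexes obtained in this way from the given chains. For the second claim, note that if the closed sets $S_n(K')$ and $S_n(L)$ are determination sets for a measure, then so is their intersection $S_n(K'\cap L)$.
\end{proof}

\subsection{Proof of Theorem~\ref{main:teo}}
We may assume that $X$ is not empty. Take $(K,L)$, $f$ and $g$ as in Theorem~\ref{milnor:teo}. Let $z\in C_n(X)$ be a relative cycle of $(X,W)$, and let
$$
\mu=\iota(z)+\partial\nu+\omega,\qquad\nu\in\calC_{n+1}(X),\quad\omega\in\calC_n(W),
$$
be any representative of $H_n(\iota)([z])$. Applying $f_*$ we obtain
$$
f_*\mu=\iota(f_*z)+\partial f_*\nu+f_*\omega .
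$$
By Lemma~\ref{compact:lemma} there is a non-empty finite subcomplex $K'\subseteq K$ such that $\iota(f_*z)$, $f_*\nu$ and $f_*\omega$ lie in $\calC_*(K')$. Set $L'=K'\cap L$. Then $f_*z$ is a relative cycle of $(K',L')$ and $f_*\omega\in\calC_n(L')$, so $f_*\mu$ is homologous to $\iota(f_*z)$ in $(K',L')$.

Proposition~\ref{finite:prop} provides a relative cycle $z'$ of $(K',L')$, homologous to $f_*z$, with $\|z'\|_1\leq\|f_*\mu\|_\mea$. The relative cycle $g_*z'$ is homologous to $g_*f_*z$, hence to $z$, and
$$
\|g_*z'\|_1\leq\|z'\|_1\leq\|f_*\mu\|_\mea\leq\|\mu\|_\mea .
$$
Taking the infimum over $\mu$ gives $\|[z]\|_1\leq\|H_n(\iota)([z])\|_\mh$. The opposite inequality holds because $\iota$ preserves norms.

If $H_n(\iota)([z])=0$, we may take $\mu=0$. Then $g_*z'=0$, and so $[z]=0$. Thus $H_n(\iota)$ is injective and isometric. It is surjective by Theorem~\ref{ZH:teo}, or by Section~\ref{surj:sec}. \qed

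\section{A direct proof of surjectivity}\label{surj:sec}

We now show that Theorem~\ref{ZH:teo} need not be quoted. It is enough to integrate the prism identity~\eqref{prism:eq}.

\subsection{Prisms of measure chains}
Let $(Y,Z)$ be a CW-pair, and let $E_q\subseteq S_q(Y)$, $q\in\N$, be Borel sets such that the faces of the simplices in $E_q$ belong to $E_{q-1}$. Suppose that each $\sigma\in E_q$ comes with a continuous map $h_\sigma\colon\Delta_q\times[0,1]\to Y$ with $h_\sigma(\cdot,0)=\sigma$, in such a way that:
\begin{itemize}
\item[(a)] $h_{\sigma\circ\eps_j}=h_\sigma\circ(\eps_j\times\mathrm{id})$ for every $j$;
\item[(b)] $h_\sigma$ takes values in $Z$ whenever $\sigma$ does;
\item[(c)] the maps $P_i\colon E_q\to S_{q+1}(Y)$ given by $P_i(\sigma)=h_\sigma\circ p_i$ are Borel, and send compact sets to sets with compact closure.
\end{itemize}
Set $R(\sigma)=h_\sigma(\cdot,1)=P_0(\sigma)\circ\eps_0$.

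\begin{lemma}\label{prism:lemma}
Let $\mu$ be a relative measure cycle of $(Y,Z)$ with a compact determination set contained in $E_n$. Then the push-forward $R_*\mu$ is a relative measure cycle homologous to $\mu$.
\end{lemma}

\begin{proof}
If a measure chain $\lambda$ has a compact determination set in $E_q$, then $P\lambda=\sum_i(-1)^i(P_i)_*\lambda$ is a measure chain by~(c). By~(b), it lies in $\calC_{q+1}(Z)$ if $\lambda\in\calC_q(Z)$. This applies both to $\mu$ and to $\partial\mu$, and in particular $P\partial\mu\in\calC_n(Z)$.

By~(a), identity~\eqref{prism:eq} holds for every $\sigma\in E_n$. Given a Borel set $B\subseteq S_n(Y)$, regard its characteristic function as a singular cochain and evaluate it on both sides of~\eqref{prism:eq}. Integrating over $\sigma\in E_n$ with respect to $\mu$ yields
$$
(\partial P\mu)(B)+(P\partial\mu)(B)=(R_*\mu)(B)-\mu(B).
$$
Hence $R_*\mu-\mu=\partial P\mu+P\partial\mu\in\partial\calC_{n+1}(Y)+\calC_n(Z)$.
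\end{proof}

\subsection{Concluding the argument}
Let $\mu\in\calC_n(X)$ be a relative measure cycle of a non-empty CW-pair $(X,W)$, and take $(K,L)$, $f$ and $g$ as in Theorem~\ref{milnor:teo}. We apply Lemma~\ref{prism:lemma} twice.

First, let $G$ be a homotopy of pairs from the identity to $g\circ f$, and take $E_q=S_q(X)$ and $h_\sigma=G\circ(\sigma\times\mathrm{id})$. Conditions~(a) and~(b) are clear, and~(c) holds because the $P_i$ are continuous. So $\mu$ is homologous to $g_*f_*\mu$.

Next, by Lemma~\ref{compact:lemma}, the chain $f_*\mu$ is a relative measure cycle of a finite pair $(K',L')\subseteq(K,L)$. By Lemma~\ref{fine:lemma} it is $k$-fine for some $k$. Take $E_q=F^k_q\subseteq S_q(K')$, and let $h_\sigma$ be given by~\eqref{h:eq}. Conditions~(a) and~(b) were checked in Subsection~\ref{app:sub}. On each of the finitely many Borel fibres of $\app$, the map $P_i$ is $1$-Lipschitz for the uniform distance. Therefore $P_i$ is Borel and sends compact sets to totally bounded sets. Since $S_{q+1}(K')$ is complete, (c) follows. Here $R=\app$, so $f_*\mu$ is homologous to $R_*f_*\mu=\iota(z)$, where $z=\theta(f_*\mu)$ is a relative cycle by Lemma~\ref{theta:lemma}.

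Thus $\mu$ is homologous to $g_*\iota(z)=\iota(g_*z)$, and $H_n(\iota)$ is surjective. \qed

\end{document}
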